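\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\id}{\mathrm{id}}

\title{Definite chainmail surgeries and non-left-orderability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every L-space obtained by a definite surgery on a flat fully augmented chainmail link is a total L-space, and we determine which of these surgeries are L-spaces. It follows that the double branched cover of an almost alternating link has non-left-orderable fundamental group whenever it is an L-space.
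\end{abstract}

\section{Introduction}

\subsection{Background on the L-space conjecture}

Take Heegaard Floer homology with coefficients in $\F=\Z/2$. A rational homology sphere $Y$ is an \emph{L-space} when $\dim\widehat{HF}(Y)=|H_1(Y)|$. Boyer, Gordon and Watson \cite{BGW13} conjectured that every L-space is \emph{total}, meaning that its fundamental group is not left-orderable, and that the converse holds for irreducible $Y$. As usual, the trivial group does not count as left-orderable. We work with the stronger property that $\pi_1(Y)$ has no left-orderable quotient. Equivalently, it has no nontrivial orientation-preserving action on $\R$.

One way to prove totality is to derive a contradiction from the signs of the generators in a good presentation. This works for double branched covers of alternating links \cite{BGW13,Gre18,Ito13} and for strong L-spaces \cite{LL13}. Agol \cite{Ago23} placed the former in a larger family of L-spaces, the alternating surgeries on chainmail links, and Nie \cite{Nie23} proved that all of these are total. Methods of a related algebraic kind have since been developed for other Dehn fillings \cite{CL25,CLS26}.

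Another way is to turn a left order into a taut foliation, which an L-space cannot carry. This has been done for graph manifolds \cite{BC17} and in Heegaard genus two \cite{Li22}; see also \cite{Dun20}. Together with \cite{HRRW20}, it gives the whole conjecture for graph manifolds. For negative definite plumbing trees, N\'emethi \cite{Nem17} showed that being an L-space and being non-left-orderable are both equivalent to Artin's rationality condition \cite{Art66}. That condition is sensitive to the arithmetic of the weights. Similarly intricate regions of slopes have recently been found for hyperbolic links \cite{MZ26,SZ26}.

\subsection{Main results}

Let $G$ be a finite plane graph with vertex set $V$ and edge set $E$. Its flat fully augmented chainmail link has a vertex loop for each vertex and a crossing loop for each edge \cite{Ago23,Nie23}. Given weights $\nu_v\in\Q$ and $w_e\in\Q_{>0}$, let $M=M(G,w,\nu)$ be the result of surgery with slope $\nu_v$ on the vertex loops and $-1/w_e$ on the crossing loops. Then $H_1(M;\Q)$ is presented by the symmetric matrix $\Lambda$ with
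\[
x^T\Lambda x=\sum_{v\in V}\nu_vx_v^2+\sum_{e=uv\in E}w_e(x_u-x_v)^2 .
\]
The surgery is \emph{alternating} if all $\nu_v\ge0$ and each component of $G$ has a vertex with $\nu_v>0$. This is the case treated in \cite[Theorem 1.1]{Nie23}. We call the surgery \emph{definite} if $\Lambda$ is positive definite. Alternating surgeries are definite, but a definite surgery may have any number of negative $\nu_v$, and it need not be an L-space.

\begin{theorem}\label{thm:main}
If a definite surgery $M(G,w,\nu)$ is an L-space, then its fundamental group has no left-orderable quotient.
\end{theorem}

We also say exactly when the theorem applies. Call $(G,\nu)$ \emph{integral} if $G$ is connected and loopless, all $w_e=1$, and all $\nu_v\in\Z$. The general case reduces to this one by Kirby moves, recalled in Section~\ref{sec:rational}. For $z\in\Z_{\ge0}^V$ put $A_k=\{v:z_v\ge k\}$, let $c(A_k)$ be the number of components of the subgraph induced on $A_k$, and define
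\[
\chi(z)=\sum_{k\ge1}c(A_k)+\sum_{v\in V}\nu_v\binom{z_v}{2}+\sum_{uv\in E}\binom{|z_u-z_v|}{2}.
\]
A definite integral graph is \emph{rational} if $\chi(z)\ge1$ for all $z\neq0$. Only finitely many $z$ need to be tested. For a tree, this is Artin's condition.

\begin{theorem}\label{thm:criterion}
A definite integral surgery is an L-space if and only if $(G,\nu)$ is rational.
\end{theorem}

Rationality is obvious when all $\nu_v\ge0$. For other examples, give weight $-1$ to a nonempty set of pairwise nonadjacent vertices of degree at least $3$ in any connected loopless plane graph. Give every other vertex a weight at least equal to the number of edges joining it to this set. The result is definite. It is rational because $\binom m2+\binom{|n-m|}2\ge\frac13\binom n2$ for $n\ge3$, and because a negative vertex with $z_v=2$ either has a neighbor in $A_2$ or is a component of $A_2$.

One slope may also leave the definite range altogether.

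\begin{theorem}\label{thm:oneslope}
Let $M(G,w,\nu)$ be a definite surgery which is an L-space, and let $\nu'$ be obtained from $\nu$ by changing the weight of one vertex to an arbitrary rational number. If $M(G,w,\nu')$ is an L-space, then its fundamental group has no left-orderable quotient.
\end{theorem}

A link is \emph{almost alternating} if it has a diagram that becomes alternating after one crossing change. Special families of non-alternating links were treated in \cite{Ito13,AS23}, but to our knowledge the following statement is new.

\begin{corollary}\label{cor:aa}
If the double branched cover of an almost alternating link is an L-space, then its fundamental group has no left-orderable quotient.
\end{corollary}

Theorem~\ref{thm:main} with no condition on $\Lambda$ would say that every L-space is total. Indeed, every closed orientable $3$-manifold is a chainmail surgery with edge weights $\pm1$ (see \cite[Section 2]{Ago23}), and an edge of weight $-1$ can be blown up into two edges of weight $1$. We do not prove the converse half of the conjecture for our family, namely that a graph which is not rational gives a left-orderable quotient.

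The proofs occupy three sections.

Section~\ref{sec:rational} proves Theorem~\ref{thm:criterion}. Its retraction arguments adapt those of Laufer \cite{Lau72} and N\'emethi \cite{Nem05} to graphs with cycles.

Section~\ref{sec:systems} describes the link group and introduces sliding systems, which are finite collections of interval maps that produce taut foliations.

Section~\ref{sec:proof} extracts a sliding system from an action on $\R$ and completes the proofs. The idea of ordering the vertices by the action and arguing from the top comes from \cite{Gre18,Nie23}.

\section{Rational chainmail graphs}\label{sec:rational}

We begin with the reduction to the integral case. An edge of weight $w+1$ may be replaced by parallel edges of weights $w$ and $1$, by a Rolfsen twist. An edge of weight $w/(w+1)$ may be replaced by edges of weights $w$ and $1$ in series through a new vertex of weight $0$, by a handle slide and cancellation. The Euclidean algorithm thus makes all edge weights $1$, and then loops can be erased \cite[Section 2.1]{Ago23}. By slam-dunks, a vertex of nonintegral weight $\nu_v$ may be replaced by a vertex of weight $\lfloor\nu_v\rfloor$ carrying a pendant path with nonnegative integer weights.

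These moves preserve $M$. They preserve definiteness, since the old matrix is the Schur complement of a positive definite block of the new one. The components of $G$ give connected summands, which can be treated separately, and a single vertex gives a lens space or $S^1\times S^2$. So from now on $(G,\nu)$ is integral and has at least one edge. In this section it is also definite.

Let $a_v=\nu_v+\deg v$ be the diagonal entries of $\Lambda$. For $A\subseteq V$, write $\one_A$ for the indicator vector, $e(A)$ for the number of edges inside $A$, and $\delta(A)=\sum_{v\in A}\delta_v$. The symbols $\vee$ and $\wedge$ denote coordinatewise maximum and minimum. For $\delta\in\Z^V$ define a function on $\Z^V$ by
\[
q(x)=q_\delta(x)=\delta\cdot x+\sum_{v}a_v\frac{x_v(x_v-1)}2-\sum_{uv\in E}x_ux_v .
\]
It has finite sublevel sets and is submodular, that is, $q(x\vee y)+q(x\wedge y)\le q(x)+q(y)$. Moreover
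\[
q_\delta(x+y)-q_\delta(x)=q_{\delta+\Lambda x}(y),\qquad q_\delta(-x)=q_{a-\delta}(x),\qquad q_\delta(\one_A)=\delta(A)-e(A).
\]

\begin{definition}
A vector $\delta$ is \emph{full} if $\delta(A)>e(A)$ for all nonempty $A$. A point $x$ is \emph{upper stable} if $q(x+\one_A)>q(x)$ for all nonempty $A$, that is, if $\delta+\Lambda x$ is full. It is \emph{lower stable} if $q(x-\one_A)>q(x)$ for all nonempty $A$, that is, if $a-\delta-\Lambda x$ is full.
\end{definition}

\begin{lemma}\label{lem:full}
\begin{enumerate}[label=(\alph*)]
\item For $z\ge0$, the minimum of $q_\delta(z)$ over all full $\delta$ is $\chi(z)$.
\item For every full $\delta$ there is a full $\delta_1\le\delta$ with $\delta_1(V)=|E|+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\delta$ is full, then
\[
\delta\cdot z=\sum_k\delta(A_k)\ge\sum_k\bigl(c(A_k)+e(A_k)\bigr)=\sum_kc(A_k)+\sum_{uv\in E}\min(z_u,z_v).
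\]
Since $\binom m2+\binom n2-mn+\min(m,n)=\binom{|m-n|}2$, we get $q_\delta(z)\ge\chi(z)$.

For equality, list the vertices in order of decreasing $z_v$, and take a spanning tree $T$ containing a maximal forest of each $A_k$. Let $\delta_v-1$ be the number of edges outside $T$ whose later endpoint is $v$. A nonempty set $A$ contains at most $|A|-1$ edges of $T$, so $\delta$ is full. Also $\delta(A_k)=c(A_k)+e(A_k)$ for all $k$.

(b) Take a minimal full $\delta_1\le\delta$. Each vertex lies in a nonempty set $A$ with $\delta_1(A)=e(A)+1$. If two such sets meet or are joined by an edge, their union is another such set. As $G$ is connected, $V$ is one of them.
\end{proof}

\begin{lemma}\label{lem:chain}
There is a least upper stable point $\alpha$. For each $y_0\le\alpha$ there is a sequence $y_0,y_1,\dots,y_r=\alpha$ with $y_{i+1}-y_i\in\{0,1\}^V$ such that
\[
q(x\vee y_{i+1})\le q(x)\quad\text{for all }x\ge y_i .
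\]
In particular $q(x\vee\alpha)\le q(x)$ for all $x$. Symmetrically, there is a greatest lower stable point $\beta$, with the analogous decreasing sequences.
\end{lemma}

\begin{proof}
Given $y$, the minimizers of $q$ on $y+\{0,1\}^V$ are closed under $\vee$. Let $y'$ be the largest one. Then $y'=y$ exactly when $y$ is upper stable. For $x\ge y$ we have $x\wedge y'\in y+\{0,1\}^V$, so
\[
q(x\vee y')\le q(x)+q(y')-q(x\wedge y')\le q(x).
\]
If $x$ is upper stable, this forces $y'\le x$. Iterating $y\mapsto y'$ does not increase $q$, so the iteration stops, and it stops at the least upper stable point above $y$.

The matrix $\Lambda$ is positive definite with nonpositive off-diagonal entries, so $\Lambda^{-1}$ has nonnegative entries. Every upper stable point therefore satisfies $x\ge\Lambda^{-1}(\one_V-\delta)$. Starting below this bound gives $\alpha$. For $\beta$, replace $\delta$ by $a-\delta$.
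\end{proof}

\begin{proposition}\label{prop:lattice}
The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $(G,\nu)$ is not rational;
\item $\beta\not\le\alpha$ for some $\delta$;
\item there are $\delta$ and a nonzero $z\ge0$ with $\alpha=0$, $\delta(V)=|E|+1$ and $q_\delta(z)\le0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:full}(a) shows that (c) implies (a).

Assume (b). Replacing $\delta$ by $a-\delta$ turns $(\alpha,\beta)$ into $(-\beta,-\alpha)$, so we may assume $q(\beta)\le q(\alpha)$. Replacing $\delta$ by $\delta+\Lambda\alpha$, we may assume $\alpha=0$. Then $z=\beta\vee0$ is nonzero and $q(z)\le q(\beta)\le0$. Now lower $\delta$ as in Lemma~\ref{lem:full}(b). This does not increase $q(z)$, keeps $0$ upper stable, and creates no new upper stable points. So (c) holds.

Assume (a). It suffices to find full vectors $\delta,\delta'$ and a vector $y\not\le0$ with
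\begin{equation}\label{eq:witness}
\delta+\delta'+\Lambda y\le a,
\end{equation}
since then $\alpha\le0$ and $\beta\ge y$. We define them in three stages.

Let $z\ge0$ be minimal among the nonzero vectors with $\chi(z)\le0$, and let $A$ be its support. Choose a full $\delta$ with $q_\delta(z)=\chi(z)$. For nonempty $I\subseteq A$ we have $z\ne\one_I$, because $\chi(\one_I)\ge1$. Hence $q_\delta(z-\one_I)\ge1>q_\delta(z)$. So $\delta'=a-\delta-\Lambda z$ is full on $A$. Keep $\delta$ and $\delta'$ on $A$ only, and put $y=z$ there.

Contract $A$ to a point, and let $A'\supseteq A$ consist of the vertices in the $2$-edge-connected component of that point. By Robbins' theorem \cite{Rob39}, we can orient the edges of $A'$ that are not inside $A$ so that this component is strongly connected. Put $y=1$ on $A'\setminus A$, extend $\delta$ and $\delta'$ by zero, and then add the indegrees to $\delta$ and the outdegrees to $\delta'$. Both are full on $A'$, because every nonempty subset of $A'\setminus A$ has an entering edge and a leaving edge. At each end of an oriented edge, $\delta+\delta'$ rises by $1$ and the edge contributes at most $-1$ to $\Lambda y$. So \eqref{eq:witness} holds on $A'$, with $y=0$ elsewhere.

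Each component $O$ of $G-A'$ is attached to $A'$ by one edge $uv$, with $v\in O$. Apply Lemma~\ref{lem:chain} to the principal submatrix $\Lambda_O$. After a translation, we get a full $\delta$ on $O$ whose least upper stable point is $0$. Then $q_\delta(x)\ge0$ for $x\le0$ in $\Z^O$. Let $y|_O$ be a minimal minimizer of $q_\delta(x)-x_v$ over $x\le0$. The minimum is $0$, so $y_v=0$. By minimality, $\delta'=a-\delta+\one_{\{v\}}-\Lambda_Oy$ is full on $O$. As $y_u\ge1$ and $y_v=0$, inequality \eqref{eq:witness} holds on $O$ and still holds at $u$. Finally, full vectors on two graphs joined by a single edge form a full vector.
\end{proof}

We turn to Floer homology. Blowing down the crossing loops presents $M$ as surgery, with framing matrix $\Lambda$, on a link $L$ of unknots with one negative clasp for each edge. Each sublink $L_A$ is an L-space link \cite[Theorem 3.2]{Ago23}. Let $H_A$ be its $H$-function, and put $J_A(\delta)=H_A(\delta|_A-\frac12\deg_A)$, where $\deg_A$ is the degree in the subgraph induced on $A$. We use these facts from \cite{BG18}:
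\begin{enumerate}[label=(\roman*)]
\item $J_A$ is nonnegative and nonincreasing, and it equals $J_I$ when the coordinates outside $I\subseteq A$ are large;
\item $H_A(-s)=H_A(s)+\sum_vs_v$;
\item for an unlink, $J(\delta)=\sum_v\max(0,-\delta_v)$;
\item if a negative crossing between the component $v$ and another component is made positive, then the old value $J(\delta)$ is at most the new value $J(\delta-\one_{\{v\}})$.
\end{enumerate}

\begin{lemma}\label{lem:H}
$J_A(\delta)=\max_{I\subseteq A}\bigl(e(I)-\delta(I)\bigr)$.
\end{lemma}

\begin{proof}
By (i) and (ii), $J_A(\delta)\ge J_I(\delta)\ge e(I)-\delta(I)$. By (iii) and (iv), every orientation of the edges inside $A$ gives
\[
J_A(\delta)\le\sum_{v\in A}\max(0,\operatorname{indeg}v-\delta_v).
\]
Choose an orientation minimizing this sum. Let $I$ be the set of vertices from which a directed path leads to a vertex with $\operatorname{indeg}v>\delta_v$. Each vertex of $I$ has $\operatorname{indeg}v\ge\delta_v$, since otherwise reversing such a path would lower the sum. No edge enters $I$, so the sum equals $e(I)-\delta(I)$.
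\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The Spin$^c$ structures on $M$ correspond to the classes $\delta\in\Z^V/\Lambda\Z^V$. For fixed $\delta$, the link surgery formula \cite[Theorem 1.1]{MO10} computes the completed $HF^-$ by a complex $\mathcal C$ of the following form. It is a product indexed by the faces $\square$ of the unit cubical tiling of $\R^V$. The factor of the face with vertices $x+\one_I$, $I\subseteq A$, is the generalized Floer complex of $L_A$ at $s=(\delta+\Lambda x)|_A-\frac12\deg_A$. The differential sends it to the factors of the faces of $\square$.

Each factor has homology $\F[[U]]$. On homology, the maps to the two facets transverse to $v\in A$ multiply by $U^{H_A(\pm s)-H_A(\pm s+n\one_{\{v\}})}$ with $n\gg0$ \cite[Section 5]{Liu17}. Let $\omega(\square)$ be the minimum of $q$ on the vertices of $\square$. By Lemma~\ref{lem:H} and (ii),
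\[
H_A(s)=q(x)-\omega(\square),\qquad H_A(-s)=q(x+\one_A)-\omega(\square),
\]
and the map to a facet $\square'$ is multiplication by $U^{\omega(\square')-\omega(\square)}$.

The quotient $\widehat{\mathcal C}$ of $\mathcal C$ by one of the $U$-variables computes $\widehat{HF}$. Filter it by the dimension of the faces. Let $S_n$ be the union of the closed unit cubes \emph{centered} at the lattice points with $q\le n$. The cell dual to $\square$ lies in $S_n$ exactly when $\omega(\square)\le n$. So the second page of the spectral sequence is $\prod_nH^*(S_n,S_{n-1};\F)$.

Consider a step $y_{i+1}=y_i+\one_A$ in Lemma~\ref{lem:chain}. Increase each coordinate $v\in A$ of a point of $\R^V$ linearly to $(y_i)_v+\frac12$, if it is smaller than that. For $x\ge y_i$, this homotopy keeps the cube centered at $x$ inside itself and moves it into the cube centered at $x\vee y_{i+1}$. Concatenating these homotopies deformation retracts $S_n$ onto the union of its cubes with centers $x\ge\alpha$, and sends the cube at $x$ into the cube at $x\vee\alpha$. Likewise there is a deformation sending the cube at $x$ into the cube at $x\wedge\beta$.

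Suppose that $(G,\nu)$ is rational. Then $\beta\le\alpha$ for all $\delta$, so the two deformations in turn carry $S_n$ into the cube at $\beta$. Thus every nonempty $S_n$ is contractible, the second page has dimension one, and $M$ is an L-space.

Suppose that $(G,\nu)$ is not rational, and take $\delta$ and $z$ as in Proposition~\ref{prop:lattice}(c). The faces in the region $Q=\{x\le\one_V\}$ give a subcomplex of $\widehat{\mathcal C}$. Let $S'_n$ be the union of the cubes of $S_n$ with centers in $Q$, and let $\partial_n\subseteq S'_n$ be the subset where some coordinate is $\frac32$. The second page for the subcomplex is $\prod_nH^*(S'_n,S'_{n-1}\cup\partial_n;\F)$.

Since $\alpha=0$, the first deformation retracts the pair $(S'_n,\partial_n)$ onto its part with centers in $\{0,1\}^V$. There $q(0)=0$, and $q(\one_A)\ge1=q(\one_V)$ for nonempty $A$. So the pair is empty for $n<0$, and for $n=0$ it is homotopy equivalent to a point with empty subspace. For $n\ge1$, raising all coordinates to at least $\frac12$ retracts it onto the cube at $\one_V$ relative to its upper faces, which is acyclic.

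The second page for the subcomplex therefore has just two generators, in cohomological degrees $0$ and $1$. The remaining differentials raise this degree by at least $2$, so they vanish. We obtain a cycle of $\widehat{\mathcal C}$ whose top-dimensional part on the first page is the sum of the top-dimensional faces in $Q$ with $\omega=0$. This part is nonzero and depends only on the homology class of the cycle.

If $M$ were an L-space, this class would lift to a cycle of $\mathcal C$. By the formula for the facet maps, the top-dimensional part of any cycle of $\mathcal C$ is a multiple of $\sum_\square U^{\omega(\square)-\min q}\,\square$. Modulo $U$, it is zero or the sum of all top-dimensional faces with $\omega=\min q$. But the face with vertices $z+\{0,1\}^V$ has $\omega\le0$ and is not in $Q$. So the two sums differ, and $M$ is not an L-space.
\end{proof}

\section{The link group and sliding systems}\label{sec:systems}

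In this section $(G,\nu)$ is integral but need not be definite. Let $F$ be the set of faces of $G$. A \emph{dart} is an oriented edge $e=(v\to u)$, and $\bar e$ is its reverse. We always write $f$ for the face on the left of $e$ and $f'$ for the face on its right. Let $\Sigma$ be the triangulation of $S^2$ with vertex set $V\cup F$ and a triangle $uvf$ on each side of each edge $uv$. Its edges are the edges of $G$ and the \emph{corners} $(v,f)$.

Cutting the exterior of the augmented link along the projection sphere and the crossing disks gives two truncated polyhedra $P_+$ and $P_-$, both dual to $\Sigma$; see the appendix of \cite{Lac04}. Each has a \emph{white face} for every vertex of $\Sigma$, a rectangle in a boundary torus for every edge, and a \emph{shaded face} for every triangle. The white faces of $P_+$ are glued to those of $P_-$.

Thicken each crossing disk. Its upper half is a \emph{handle} attached to $P_+$. Its lower half is a \emph{prism} $\Delta\times[0,1]$, attached to $P_-$ along the shaded faces $uvf$ and $uvf'$. The handle and the prism meet in three strips, one for each vertex of the triangle $\Delta$.

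For $R\in V\cup F$, let $p_R$ be the path from $P_+$ to $P_-$ through the white face $R$. We compose paths like maps and base $\pi_1(M)$ in $P_-$. Put
\[
m_{v,f}=p_vp_f^{-1},\qquad \lambda_e=p_up_v^{-1}.
\]
The $m_{v,f}$ are meridians of the vertex loops, and they generate $\pi_1(M)$. The element $\lambda_e$ is the longitude of a crossing loop. The meridian of that loop runs through the prism and conjugates $m_{v,f'}$ to $m_{v,f}$, and the surgery identifies it with $\lambda_e$. Hence
\begin{equation}\label{eq:edge}
m_{u,f}=\lambda_em_{v,f},\qquad \lambda_em_{v,f'}\lambda_e^{-1}=m_{v,f}.
\end{equation}
If $e_1,\dots,e_k$ are the darts leaving $v$ in clockwise order and $f$ is on the left of $e_1$, then
\begin{equation}\label{eq:vertex}
\lambda_{e_1}\cdots\lambda_{e_k}=m_{v,f}^{\nu_v}.
\end{equation}
Compare \cite[Section 3]{Nie23}. The signs are those for which the relations abelianize to $\Lambda$. This fixes them up to reflection in the projection sphere, which does not affect our conclusions.

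Suppose that $h\colon V\cup F\to\R$ satisfies $h(f)<h(v)$ at every corner. Let $\R_{v,f}$ be the line formed by concatenating copies of $[h(f),h(v)]$ indexed by $\Z$, with the interval itself as the zeroth copy. We write $t$ for the shift on any of these lines. All homeomorphisms below are increasing, and inequalities between them are meant at every point.

\begin{definition}
A \emph{sliding system} consists of such a function $h$ and, for each edge, a dart $e=(v\to u)$ along it with $h(v)\le h(u)$ and a homeomorphism $\sigma_e\colon\R_{u,f'}\to\R_{u,f}$. We require that $\sigma_e$ commute with $t$, that $\sigma_e(h(v))=h(u)$, and that $\psi_e=t^{-1}\sigma_e$ satisfy
\[
\psi_e(s)<s\quad\text{for all }s\in[h(v),h(u)].
\]
The edge is \emph{level} if $h(v)=h(u)$.
\end{definition}

Note that $\psi_e(h(v))=h(f)$, and that $\sigma_e$ maps $[h(f'),h(v)]$ onto $[\psi_e(h(u)),h(u)]$. Every dart has a \emph{transition} from the line on its right to the line on its left, at its initial vertex. For $\bar e$ it is $\tau_{\bar e}=\sigma_e^{-1}$. For $e$ it is the homeomorphism $\tau_e\colon\R_{v,f'}\to\R_{v,f}$ which commutes with $t$ and satisfies
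\[
\tau_e(s)=t^j\psi_e^j\sigma_e(s)\quad\text{for }s\in[h(f'),h(v)),
\]
where $j\ge0$ is least with $\psi_e^j\sigma_e(s)<h(v)$. Two estimates are immediate.
\begin{enumerate}
\item[\textbf{T1.}] The transition of every dart sends $h(f')$ above $t^{-1}(h(f))$.
\item[\textbf{T2.}] If $\psi_e^n(h(u))\ge h(v)$, then $\tau_e(h(f'))\ge t^n(h(f))$.
\end{enumerate}
The \emph{holonomy} at $v$ is $\Hol_v=\tau_{e_1}\cdots\tau_{e_k}$, with the darts ordered as in \eqref{eq:vertex}. The system is \emph{exact} if $\Hol_v=t^{\nu_v}$ for all $v$. It is a \emph{subsolution} if for each $v$ either $\Hol_v=t^{\nu_v}$ or $\Hol_v>t^{\nu_v}$.

\begin{proposition}\label{prop:foliation}
If $\det\Lambda\ne0$ and $(G,\nu)$ has an exact sliding system, then $M$ is not an L-space.
\end{proposition}

\begin{proof}
\emph{Step 1: a lamination.} We foliate the pieces of $M$ by level sets of height functions. Give $P_+$ constant height. Extend $h$ linearly over $\Sigma$ and pull it back to $\partial P_-$, so that it is constant on the white faces. Call a component $Z$ of a level set in $\Sigma$ \emph{critical} if it contains a vertex of $\Sigma$. The other components are circles. Spanning them by disjoint disks foliates $P_-$ outside finitely many balls, one for each critical $Z$. We call these balls \emph{plateaus} and give each of them constant height.

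Let $e$ be an edge that is not level. On its prism take a function to $\R_{u,f}$ which is affine on each triangle. Along $[0,1]$, let its values at the vertices increase from $h(f),h(v),h(u)$ to $\sigma_e(h(f')),\sigma_e(h(v)),\sigma_e(h(u))$. Its level sets are disks. Match the heights on the two ends with those of $P_-$ by the identity and by $\sigma_e$. Foliate the handle by disks indexed by $[h(v),h(u)]$, and match these with the three strips by $\psi_e$, the identity and $\sigma_e$. The torus of the crossing loop is now a square in which both pairs of opposite sides are identified by $\sigma_e$. So all its leaves are closed curves of the filling slope, and we span them by meridian disks.

For a level edge, let the height on the prism be independent of the $[0,1]$ coordinate, match the ends in the same way, and give the handle and the filling solid torus constant height.

On the torus of a vertex loop, the leaves pass each crossing disk according to the corresponding transition. By exactness they are closed curves of the filling slope, and we span them by meridian disks too.

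Let $Y$ be the union of the pieces of constant height. It is connected, and its complement carries a co-oriented foliation. Let $N$ be a regular neighborhood of $Y$, and let $R_+$ and $R_-$ be the parts of $\partial N$ above and below the level of $Y$. Both are nonempty. Split open the leaves that run into $Y$. We obtain a lamination $\mathcal L$ whose completed complement is $N\cup(S\times[0,1])$, where $S\times[0,1]$ is attached along the sutures $R_+\cap R_-$. The rectangles of $P_-$ of nonconstant height give loops through $P_+$ that meet $\mathcal L$ only positively, and every leaf meets one of them. Since $b_1(M)=0$, no leaf is compact.

\emph{Step 2: $H_*(N,R_+;\Q)=0$.} There is a vector field transverse to the foliation outside $N$. So the Poincar\'e--Hopf theorem shows that $R_+$ and $R_-$ have the same Euler characteristic, and the pair $(N,R_+)$ has Euler characteristic zero. Its cohomology vanishes in degrees $0$ and $3$. It remains to show that every class in $H^1(N,R_+;\Q)$ is zero.

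A \emph{cap} of a critical component $Z$ is a component $D$ of $\Sigma\setminus Z$ in which the height near $Z$ is greater than on $Z$. It corresponds to a disk of $R_+$ on the plateau of $Z$. Every component of $R_+$ contains such a disk. Indeed, each upward part of $\partial N$ in a prism or solid torus adjoins one of these disks or the bottom of a handle, and the bottom of a handle is joined to such a disk through its prism. Also, $\pi_1(N)$ is generated by the loops from $P_+$ that enter a plateau through one white face and leave through another. The handle of a level edge adds nothing, since the filling makes its core homotopic to the loop through $v$ and $u$.

A cohomology class assigns values to the loops at $P_+$, and, up to a common constant, to the paths from $P_+$ to $R_+$. Plateaus are simply connected. So there is a function $\theta$ on the white faces and caps of each plateau such that the path through $v$ to a cap $D$ has value $\theta(D)-\theta(v)$, and the loop entering through $v$ and leaving through $u$ has value $\theta(u)-\theta(v)$. Each $f\in F$ is a strict local minimum of the height, so it has its own plateau with one cap. Let $\varphi(f)$ be the value of the path through $f$ to that cap. For a dart $e=(v\to u)$ we have
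\begin{align}
\varphi(f)&=\theta(D)-\theta(v)&&\text{if $h(v)<h(u)$ and $e$ enters the cap $D$,}\label{eq:up}\\
\varphi(f)-\varphi(f')&=\theta(u)-\theta(v)&&\text{if $e$ is level.}\label{eq:level}
\end{align}
For \eqref{eq:up}, both paths slide through the prism to the path running up into the handle. For \eqref{eq:level}, slide the path through $f$ along the prism to the path through $f'$. This adds the core of the handle.

Let $\varphi_0$ be the maximum of $\varphi$, and suppose that $\varphi$ is not constant. The darts with $\varphi(f)=\varphi_0>\varphi(f')$ enter and leave each vertex equally often, so they contain a directed cycle. Let $Z$ be the critical component through a lowest vertex of the cycle, and let $v,v'$ be consecutive visits of the cycle to vertices of $Z$. If they are joined by a level dart of the cycle, then $\theta(v')>\theta(v)$ by \eqref{eq:level}. Otherwise the cycle leaves $Z$ into a cap $D$ and returns from the same cap. Applying \eqref{eq:up} to the leaving dart and to the reverse of the returning dart gives
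\[
\theta(D)-\theta(v)=\varphi_0>\theta(D)-\theta(v').
\]
So $\theta$ strictly increases all the way around the cycle, which is impossible.

Thus $\varphi\equiv\varphi_0$. A critical component $Z$ through a vertex of $G$ is a connected graph. Each of its arcs is a level edge, or else borders a cap that is entered by darts from both ends of the arc. By \eqref{eq:up} and \eqref{eq:level}, $\theta$ is constant on the vertices of $Z$. Each cap is entered by some dart from $Z$, so all the paths have value $\varphi_0$ and all the loops have value $0$. The class is zero.

\emph{Step 3: a taut foliation.} Add to $N$ the compact components of $S\times[0,1]$. This does not change the relative homology, and sutures remain because $\mathcal L$ has no compact leaf. So $R_+$ is connected with nonempty boundary, and $H_2(N;\Q)=0$. Hence $\partial N$ is connected and $N=N_0\mathbin\#W$, with $N_0$ irreducible and $W$ closed.

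The sutured Floer homology of $N_0$ has Euler characteristic $\pm|H_1(N_0,R_-)|\ne0$ \cite{FJR11}. An irreducible balanced sutured manifold with nonzero sutured Floer homology is taut \cite[Proposition 9.18]{Juh06}. By Gabai's theorem \cite[Theorem 4.2]{Gab83}, $N_0$ therefore has a co-oriented taut foliation, tangent to $R_\pm$, which is a suspension on each suture annulus. It has no closed leaves, as $H_2(N_0;\Q)=0$.

Each remaining component of $S$ is noncompact, so its boundary circles form part of a free basis of its fundamental group. The suspensions thus extend to a foliation of $S\times[0,1]$ transverse to the intervals. Together with $\mathcal L$, this gives a co-oriented foliation of $M_0$, where $M=M_0\mathbin\#W$. It has no compact leaves, so it is taut. An L-space has no co-oriented taut $C^0$ foliation \cite{OS04,Bow16,KR17}. Hence neither $M_0$ nor $M$ is an L-space.
\end{proof}

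Next we make a subsolution exact by changing the graph. An \emph{enlargement} of $(G,\nu)$ is obtained by raising some weights and attaching trees, each at a single vertex, whose new vertices have nonnegative integer weights.

\begin{lemma}\label{lem:absorb}
If $(G,\nu)$ has a subsolution, then some enlargement has an exact sliding system.
\end{lemma}

\begin{proof}
Fix a corner $(u,f)$. Call a homeomorphism $g$ of $\R_{u,f}$ commuting with $t$ \emph{removable} if attaching trees at this corner can multiply $\Hol_u$ by $t^jg^{-1}$ for some $j\ge0$, with all new vertices exact and of nonnegative weight. It suffices to show that every $g>\id$ is removable. Products of removable maps are removable, and so is $t$.

Let $\sigma$ commute with $t$ and have translation number $\rho\in(0,1)$, so that $\id<\sigma<t$. Attach a leaf $v$ at the corner, with $h(v)=\sigma^{-1}(h(u))$ and $\sigma_e=\sigma$. This multiplies $\Hol_u$ by $\sigma^{-1}$. We can identify $\R_{v,f}$ with $\R_{u,f}$ so that its shift is $t\sigma^{-1}$ and $\Hol_v=\sigma$. Thus $\sigma$ is removable if it is removable with respect to the shift $t\sigma^{-1}$. With respect to that shift, its translation number $\rho'$ satisfies $1/\rho'=1/\rho-1$.

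If $\sigma^n=t$, then $\sigma^{n-1}=t\sigma^{-1}$. By induction on $n$, all roots of $t$ are removable. Every orientation-preserving homeomorphism of the circle is a product of three orientation-preserving involutions \cite[Theorem 1.2]{GOS09}. So any $g$ is $t^j$ times at most three square roots of $t$, and $j\ge0$ if $g$ has translation number at least $3$. Such $g$ are removable. By the previous paragraph, so is every $g$ whose translation number $\rho$ satisfies $n<1/\rho<n+\frac13$ for an integer $n\ge0$.

Now let $g>\id$. Take a coordinate in which $t$ is translation by $1$, and let $T_s$ be translation by $s$. The translation number of $T_{-s}g$ is continuous in $s$, positive at $s=0$, and negative for large $s$. So it lies in one of the ranges above for some rational $s>0$. Since $T_s$ is a power of a root of $t$, the product $g=T_s(T_{-s}g)$ is removable.
\end{proof}

\begin{proposition}\label{prop:nosub}
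An enlargement of a rational graph is rational. A rational graph has no subsolution.
\end{proposition}

\begin{proof}
An enlargement of a definite graph is definite. If $z$ vanishes on $G$ and is nonzero, then all terms of $\chi(z)$ are nonnegative and $c(A_1)\ge1$. Otherwise $\chi(z)\ge\chi(z|_G)$, since the attached trees do not join different components of any $A_k$. This proves the first assertion. By Theorem~\ref{thm:criterion}, every enlargement of a rational graph gives an L-space. The second assertion follows from Lemma~\ref{lem:absorb} and Proposition~\ref{prop:foliation}.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:oneslope}}\label{sec:proof}

Let $(G,\nu)$ be integral, and let $\pi_1(M)$ act on $\R$ preserving orientation. Choose $R_0\in V\cup F$ and a base point $h(R_0)\in\R$, and put $h(R)=p_Rp_{R_0}^{-1}(h(R_0))$. Then
\[
m_{v,f}(h(f))=h(v),\qquad\lambda_e(h(v))=h(u).
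\]
The \emph{span} of a dart $e=(v\to u)$ is the closed interval between $h(v)$ and $h(u)$. A vertex $v$ is \emph{active} if $m_{v,f}(s)>s$ for some dart leaving $v$ and some $s$ in its span. It is \emph{regular} if this holds for every such dart and every such $s$. A vertex with a corner satisfying $h(f)<h(v)$ is active, and all corners of a regular vertex satisfy this inequality.

\begin{lemma}\label{lem:escape}
If $v$ is active but not regular, then there is a dart $e=(v\to u)$ such that $u$ is active, $h(u)>h(v)$, and $m_{v,f}(s_0)\le s_0$ for some $s_0$ in the span of $e$.
\end{lemma}

\begin{proof}
Use the notation of \eqref{eq:vertex}, write $m=m_{v,f}$ for the meridian appearing there, and put $x_i=\lambda_{e_1}\cdots\lambda_{e_i}(h(v))$. By \eqref{eq:edge}, the element $\lambda_{e_1}\cdots\lambda_{e_{i-1}}$ conjugates the meridian on the left of $e_i$ to $m$. It also carries the span of $e_i$ to the interval between $x_{i-1}$ and $x_i$.

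The union of these intervals is an interval that meets the open set $\{s:m(s)>s\}$ without being contained in it. So it contains an endpoint $x_*$ of a component of that set, together with nearby points of the component. As $m$ fixes $x_*$ and $x_k=m^{\nu_v}(x_0)$, the points $x_0$ and $x_k$ lie on the same side of $x_*$ or both equal it. Hence some \emph{upward} step $[x_{i-1},x_i]$ contains both $x_*$ and a point of the component.

For $e=e_i$ we therefore have $h(u)>h(v)$, and the span contains points $s_0,s_1$ with $m_{v,f}(s_0)\le s_0$ and $m_{v,f}(s_1)>s_1$. Since $\lambda_e(h(v))=h(u)$, we have $\lambda_e(s_1)>s_1$. By \eqref{eq:edge}, $m_{u,f'}=m_{v,f}\lambda_e$, so $m_{u,f'}(s_1)>s_1$. Thus $u$ is active.
\end{proof}

The next lemma keeps the regular part of the action and replaces the rest.

\begin{lemma}\label{lem:truncate}
Suppose that some vertex is active, and let $n$ be an integer. There is a sliding system in which every regular vertex satisfies $\Hol_v=t^{\nu_v}$ or $\Hol_v>t^{\nu_v}$, and every other vertex satisfies $\Hol_v>t^n$. If all vertices are regular, there is an exact system.
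\end{lemma}

\begin{proof}
By Lemma~\ref{lem:escape}, a highest active vertex is regular. Call a face \emph{kept} if it has a regular vertex. We will not change the heights of the regular vertices or the kept faces.

For regular $v$, identify $\R_{v,f}$ with the component of $\{s:m_{v,f}(s)>s\}$ containing $h(v)$, so that $t=m_{v,f}$. By regularity and \eqref{eq:edge}, $\lambda_e$ maps $\R_{v,f'}$ onto $\R_{v,f}$ for each dart $e$ leaving $v$. By \eqref{eq:vertex}, the condition at $v$ will hold if each of its transitions satisfies $\tau_e=\lambda_e$ or $\tau_e>\lambda_e$.

Let $C$ be a component of the subgraph induced on the vertices that are not regular. Let $h_C$ be the greatest height of an active vertex of $C$ or of a kept face meeting $C$. If $v\in C$ has a regular neighbor, then $v$ lies on a kept face, and it is either active or no higher than that face. In both cases $h(v)\le h_C$.

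We claim that there is a dart $e=(v\to u)$, the \emph{anchor} of $C$, such that $v\in C$, $u$ is regular, $h(u)>h_C$, and
\begin{equation}\label{eq:anchor}
m_{v,f}(s_0)\le s_0\quad\text{for some }s_0\in[h_C,h(u)].
\end{equation}
If $h_C$ is the height of an active vertex of $C$, apply Lemma~\ref{lem:escape} to it. The resulting $u$ is active and higher than $h_C$, so it is outside $C$ and hence regular. Otherwise $h_C$ is the height of a kept face. The boundary of that face contains a dart from some $v\in C$ to a regular $u$, and $h(v)\le h_C<h(u)$. If the face is on the left of the dart, take $s_0=h_C$. If it is on the right, then $m_{v,f'}(h(v))\le h(v)$, and conjugating by $\lambda_e$ shows that $s_0=h(u)$ works.

We now define the new heights $\tilde h$. Take $\varepsilon>0$ small, so that no regular vertex has height in any $(h_C,h_C+\varepsilon]$. Give the vertices of $C$ distinct heights in $(h_C,h_C+\varepsilon)$, in such a way that each of them other than the initial vertex of the anchor has a higher neighbor in $C$. Put the faces that are not kept below all the vertices. Then $\tilde h(f)<\tilde h(v)$ at every corner. Orient each edge as $e=(v\to u)$ with $\tilde h(v)\le\tilde h(u)$. There are three cases.

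First, suppose that $u$ and $v$ are regular. Put $\sigma_e=\lambda_e$. Then $\psi_e=m_{u,f}^{-1}\lambda_e=m_{v,f}^{-1}$, which is less than the identity on the span because $v$ is regular. The two transitions are $\lambda_e$ and $\lambda_{\bar e}$. In particular, the system is exact when all vertices are regular.

Second, suppose that $u$ is not regular. Then $\tilde h(v)<\tilde h(u)$. Choose any admissible $\sigma_e$ with $\psi_e$ very close to the identity near $\tilde h(u)$. By \textbf{T2}, this makes $\tau_e$ as large as we wish. If $v$ is regular, we arrange that $\tau_e>\lambda_e$.

Third, suppose that $u$ is regular and $v$ lies in a component $C$. Then $h(v)\le h_C<\tilde h(v)<h(u)$. On $[h_C,h(u)]$ put
\[
\psi_0=\min(\id,m_{v,f}^{-1})=\min(\id,t^{-1}\lambda_e).
\]
We have $\psi_0(\tilde h(v))>h(f)$, because $\tilde h(v)$ exceeds both $h(f)$ and $h(v)$. So we can choose an increasing $\psi_e<\psi_0$ on $[\tilde h(v),h(u)]$ with $\psi_e(\tilde h(v))=h(f)$, as close to $\psi_0$ as we wish away from $\tilde h(v)$. This defines $\sigma_e=t\psi_e<\lambda_e$ on that interval. It also prescribes values of $\sigma_e$ below those of $\lambda_e$ at both ends of $[h(f'),\tilde h(v)]$. We can therefore extend $\sigma_e$ so that $\sigma_e<\lambda_e$ everywhere. The transition at $u$ then satisfies $\tau_{\bar e}>\lambda_{\bar e}$.

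The anchor falls under the third case. By \eqref{eq:anchor}, $\psi_0$ fixes $s_0$, so all the iterates $\psi_0^j(h(u))$ are greater than $h_C$. Choose $\varepsilon$ small and then $\psi_e$ close to $\psi_0$. By \textbf{T2}, this makes the transition $\tau_e$ of the anchor as large as we wish.

Every vertex that is not regular thus has one arbitrarily large transition, along the anchor or along the dart to a higher neighbor in its component. By \textbf{T1}, its other transitions lose a bounded amount. So its holonomy can be made greater than $t^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $(G,\nu)$ is integral. It is rational by Theorem~\ref{thm:criterion}. Suppose that $\pi_1(M)$ acts nontrivially on $\R$, and choose a base point that is not a global fixed point. The meridians generate, so $h(f)\ne h(v)$ at some corner. Reversing the orientation of $\R$ if necessary, we get an active vertex. Lemma~\ref{lem:truncate} with $n\ge\max_v\nu_v$ gives a subsolution, contrary to Proposition~\ref{prop:nosub}.
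\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oneslope}]
Let $b$ be the vertex whose weight changes. By Theorem~\ref{thm:main}, we may assume that $G$ is connected. In integral form, the two graphs differ only in the weight of $b$ and in the pendant path at $b$. The old graph is rational. Consider vectors that are equal to $z_b$ along the old path. They show that the graph stays rational if we remove this path and add its weights to that of $b$. By Proposition~\ref{prop:nosub}, we may then attach the new path and raise the weight of $b$ further. So, changing notation, we have an integral graph $(G,\nu)$ such that $M$ is an L-space and such that $(G,\nu)$ becomes rational when $\nu_b$ is made large.

Suppose that $\pi_1(M)$ acts nontrivially on $\R$. Passing to an invariant open interval, we may assume that there is no global fixed point. For any base point and either orientation of $\R$, if some vertex is active, then $b$ is regular. Otherwise Lemma~\ref{lem:truncate} would give a subsolution for the rational graph with large $\nu_b$.

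For each base point, one of the two orientations has an active vertex. So the meridians of $b$ have no fixed points, and we may orient $\R$ so that they are greater than the identity. For the opposite orientation $b$ is never regular, so no vertex is ever active. It follows that $m_{v,f}\ge\id$ at every corner.

Substitute $\lambda_e=m_{u,f}m_{v,f}^{-1}$ into \eqref{eq:vertex} and collect the powers of $m_{v,f}$, using \eqref{eq:edge}. This writes $m_{v,f}^{a_v}$ as a product of conjugates of meridians of the neighbors of $v$, one for each edge at $v$. Each factor is at least the identity. So if $m_{v,f}$ has a fixed point, then the meridians of all its neighbors have fixed points. As $G$ is connected and the meridians of $b$ have none, every $m_{v,f}$ is greater than the identity.

Thus all vertices are regular, and Lemma~\ref{lem:truncate} gives an exact system. Since $M$ is an L-space, $\det\Lambda\ne0$. This contradicts Proposition~\ref{prop:foliation}.
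\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:aa}]
The determinant of the link is nonzero, so its almost alternating diagram is connected. Let $\Gamma$ be a Tait graph. Up to mirroring, one edge $e_0$ has weight $-1$ and all others have weight $1$. Let $n_0$ and $n_1$ count the spanning trees that avoid and contain $e_0$, respectively. The determinant is $|n_0-n_1|$, and passing to the dual graph exchanges $n_0$ and $n_1$. So we may assume $n_0>n_1$.

Delete an endpoint $r$ of $e_0$ to obtain $G$, and let $\nu_v$ be the total weight of the edges from $v$ to $r$. Up to orientation, the double branched cover is $M(G,1,\nu)$, and $\Lambda$ is the reduced Goeritz matrix \cite[Section 3.1]{Gre13}. The reduced Laplacian of $\Gamma-e_0$ is positive definite because $n_0>0$. The matrix $\Lambda$ differs from it by a matrix of rank at most one, and $\det\Lambda=n_0-n_1>0$. So $\Lambda$ is positive definite, and Theorem~\ref{thm:main} applies.
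\end{proof}

\end{document}
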